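\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\cf}{cf}
\newcommand{\s}{\subseteq}
\newcommand{\zfc}{\textsf{ZFC}}
\newcommand{\gch}{\textsf{GCH}}
\newcommand{\pfa}{\textsf{PFA}}
\numberwithin{equation}{section}

\title{An $8$-Shelah group in ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A group $G$ is $n$-Shelah if $X^n=G$ for every $X\s G$ of size $|G|$. Infinite examples were known for $n=10120$ in \zfc, and for $n=36$ under the continuum hypothesis.

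We construct in \zfc\ an $8$-Shelah group of size $\lambda^+$ for every regular $\lambda$. This is optimal at $\aleph_1$, up to an open case of the Burnside problem: under \pfa, no group of size $\aleph_1$ is $6$-Shelah, and a $7$-Shelah one must have exponent $7$. Under \gch, an infinite $n$-Shelah group exists if and only if $n\ge6$. We also construct in \zfc\ a Shelah group of size $\aleph_{\omega+1}$.
\end{abstract}
\maketitle

\section{Introduction}
An infinite group is \emph{J\'onsson} if it is generated by each of its subsets of full size. Shelah \cite{She80} found the first uncountable example. Assuming $2^\lambda=\lambda^+$, he found one of size $\lambda^+$ in which the generation takes a bounded number of steps.

\begin{definition}
A group $G$ is \emph{$n$-Shelah} if $X^n=G$ for all $X\s G$ with $|X|=|G|$. Here $X^n=\{x_1\cdots x_n\mid x_1,\dots,x_n\in X\}$.
\end{definition}

An $n$-Shelah group is also $(n+1)$-Shelah, so one looks for the least possible $n$. Shelah's construction gave $n=6640$, and Banakh \cite{Ban22} lowered this to $36$ under the same hypothesis. Po\'or and Rinot \cite{PR25} removed the hypothesis for regular $\lambda$, with $n=10120$. In the other direction, Protasov showed that a countable $n$-Shelah group is finite, and Cornulier showed that a $3$-Shelah group is finite (see \cite{Ban22}). Two questions remain:
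\begin{enumerate}
\item How small can $n$ be in \zfc?
\item How small can $n$ be with the help of cardinal arithmetic?
\end{enumerate}
Our first two theorems address the first question.

\begin{mainthm}\label{A}
For every infinite regular cardinal $\lambda$, there is an $8$-Shelah group of size $\lambda^+$.
\end{mainthm}

\begin{mainthm}\label{B}
Assume the Proper Forcing Axiom. Then no group of size $\aleph_1$ is $6$-Shelah. Every $7$-Shelah group of size $\aleph_1$ has exponent $7$ and contains an infinite $2$-generated subgroup.
\end{mainthm}

The groups of Theorem~\ref{A} have elements of infinite order. Granted the consistency of \pfa, the number $8$ is therefore best possible in \zfc\ for such groups. It is best possible for all groups unless the free Burnside group $B(2,7)$ is infinite, which to our knowledge is an open problem.

The second question has a different answer.

\begin{mainthm}\label{C}
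\begin{enumerate}
\item If $\lambda$ is infinite and $2^\lambda=\lambda^+$, then there is a $6$-Shelah group of size $\lambda^+$.
\item No group of infinite regular cardinality is $5$-Shelah.
\end{enumerate}
Moreover, under \gch, an infinite $n$-Shelah group exists if and only if $n\ge 6$.
\end{mainthm}

Rinot \cite[Problem~12]{Rin23} asked whether there is a Shelah group of size $\lambda^+$ whenever $\lambda$ is singular and $\lambda^+$ is not a J\'onsson cardinal. We give a partial answer.

\begin{mainthm}\label{D}
If $\lambda^+\nrightarrow[\lambda^+]^2_{\lambda^+}$, then there is a $17$-Shelah group of size $\lambda^+$.
\end{mainthm}

The hypothesis holds in \zfc\ unless $\lambda$ is a singular limit of weakly inaccessible cardinals (see \cite[Corollary~2.4]{Rin23}). In particular, it holds for $\lambda^+=\aleph_{\omega+1}$.

The plan of adjoining each generator through a chain of amalgams is Shelah's. The idea of steering it with a strong coloring together with a subadditive map is due to Po\'or and Rinot. Their relators, and Banakh's, are long enough for metric small cancellation theory. Ours are
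\[xy_0xy_1xy_2\quad\text{and}\quad yx\,yx\,s_1\,yx\,s_2,\]
which have only six syllables. We handle them by a curvature count in the tradition of Howie \cite{How83}, Gersten \cite{Ger87} and Bogley--Pride \cite{BP92}. For the second relator the angles depend on the diagram. We also arrange that each amalgam in the proof of Theorem~\ref{A} has at most one relator, and that the constants $s_1,s_2$ enter through amalgams with none. The forcing behind Theorem~\ref{B} adapts Todor\v{c}evi\'c's proof that \pfa\ implies the rainbow Ramsey theorem for $\omega_1$ (see \cite{Tod83,ACS07}).

We do not know whether \zfc\ proves that there is a $6$-Shelah group of \emph{some} infinite size. Nor do we know whether a $5$-Shelah group may have singular size when \gch\ fails. Inaccessible sizes, which are treated in \cite{PR25}, are not covered by our constructions.

\subsection{Organization of this paper}
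Section~\ref{prelim} sets up heights and diagrams. Section~\ref{amalgams} proves the amalgamation lemmas, and Section~\ref{sets} collects the set theory. The groups are built in Section~\ref{constr}, and the lower bounds are proved in Section~\ref{lower}.

\section{Preliminaries}\label{prelim}
\subsection{Notation and conventions}
A subgroup $H\le L$ is \emph{malnormal} if $z^{-1}Hz\cap H=\{1\}$ for all $z\in L\setminus H$. A family $(z_\iota)$ is \emph{separated over $H$} if no $z_\iota$ lies in $H$, and $hz_\iota h'=z_{\iota'}$ with $h,h'\in H$ implies that $\iota=\iota'$ and $h=h'=1$.

\begin{observation}\label{pm}
If $H$ is malnormal in $L$, $L$ has no involutions, and $z\in L\setminus H$, then $(z,z^{-1})$ is separated over $H$.
\end{observation}
\begin{proof}
If $hzh'=z$, then $h=h'=1$ by malnormality. If $hzh'=z^{-1}$, then $(zh')^2$ lies in $H$ and commutes with $zh'\notin H$. So $zh'$ is an involution.
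\end{proof}

A \emph{filtration} of $G$ is a continuous increasing chain $\langle G_\eta\rangle$ of malnormal subgroups, with $G_0=\{1\}$ and union $G$. The \emph{height} $\hgt(z)$ is the $\eta$ with $z\in G_{\eta+1}\setminus G_\eta$, and $\hgt(1)=-1$. We write $\hgt[H]$ for the set of heights of the nontrivial elements of $H$. Two facts will be used freely:
\begin{itemize}
\item commuting nontrivial elements have the same height;
\item a product of two elements of different heights has the larger height.
\end{itemize}

Call $H\le G$ \emph{closed} if, whenever $z,z'\in H$ have height $\eta$ and $z'=kzk'$ with $k,k'\in G_\eta$, we have $k,k'\in H$. The pair $(k,k')$ is unique by malnormality. So every infinite set lies in a closed subgroup of the same size. The union of a chain of closed subgroups is closed.

\begin{lemma}\label{closed}
Let $H$ be closed, and let $w,w'\ne1$ have heights $\alpha,\alpha'\notin\hgt[H]$. If $hwh'=w'$ with $h,h'\in H$, then $\alpha=\alpha'$ and $h,h'\in G_\alpha$.
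\end{lemma}
\begin{proof}
By symmetry, assume $\alpha'\le\alpha$. Let $\eta=\max\{\hgt(h),\hgt(h')\}$, so $\eta\ne\alpha$. If $\eta>\alpha$, then both $h$ and $h'$ have height $\eta$. Then $h'=w^{-1}h^{-1}w'$ gives $w\in H$, which is false. So $\eta<\alpha$, and $w'$ has height $\alpha$.
\end{proof}

\subsection{Diagrams over amalgams}
In this subsection and in Section~\ref{amalgams}, $K$ and $L$ are groups without involutions, and $H=K\cap L$ is malnormal in $L$. A \emph{test word} is a product $k_1l_1\cdots k_ml_m$ with $m\in\{1,2\}$, $k_i\in K\setminus H$ and $l_i\in L\setminus H$.

\begin{definition}
A quotient $M$ of $K*_HL$ is a \emph{good amalgam} if:
\begin{enumerate}
\item $K$ and $L$ embed in $M$, and no test word is trivial in $M$;
\item $K$ is malnormal in $M$;
\item $M$ has no involutions.
\end{enumerate}
\end{definition}
In a good amalgam $K\cap L=H$. The group $K*_HL$ is itself good, by the normal form theorem \cite[Chapter~IV]{LS77}.

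Consider a graph of groups of the following form. Start from a path with vertex groups $K,L$, or with vertex groups $K,H,L$. Its edges have edge group $H$ and are called \emph{$e$-edges}. Then attach loops $u_\iota$ with trivial edge groups. The fundamental group is $A=(K*_HL)*F$, where $F$ is free on the loops.

A \emph{cell} is a polygon whose boundary is mapped to a closed path in the graph, with each corner labeled by an element of the corresponding vertex group. It spells a conjugacy class of $A$. Fix a set of cells, and let $M$ be the quotient of $A$ by the classes they spell. We assume that $M$ is generated by the images of $K$ and $L$. A \emph{test polygon} is a polygon that runs back and forth along the $e$-edges and spells a test word. Its corners at $H$, if any, are labeled $1$.

A \emph{diagram} is a closed connected surface made from finitely many copies of cells and at most one test polygon. Sides are glued in pairs, compatibly with the maps to the graph. Each edge of the diagram carries a \emph{twist}, an element of the corresponding edge group, which is inverted when the edge is crossed in the opposite direction. Going around a vertex, we multiply the twists and the corner labels, inverting a label when its corner is traversed backwards. The vertex is \emph{regular} if this product is $1$.

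A \emph{dipole} is an edge with trivial twist along which two copies of one cell are glued by the same side. A diagram without dipoles is \emph{reduced}.

We measure angles in units of $\pi/3$. An assignment of angles to the corners of a diagram is \emph{admissible} if:
\begin{itemize}
\item the angles of each $n$-sided copy of a cell add up to $3(n-2)$;
\item the angles of the test polygon, if it is present and has $n$ sides, add up to $3(n-2)+\epsilon$ with $\epsilon<12$;
\item the total angle at each vertex is positive, and is at least $6$ if the vertex is regular.
\end{itemize}

\begin{lemma}\label{criterion}
If every reduced diagram has an admissible assignment of angles, then $M$ is a good amalgam.
\end{lemma}
\begin{proof}
Euler's formula gives $\sum_v(6-\operatorname{angle}(v))=6\chi-\epsilon$, where $\epsilon=0$ if there is no test polygon. Hence there is no reduced diagram of any of the following kinds:
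\begin{enumerate}
\item[(a)] a sphere without a test polygon and with at most two irregular vertices;
\item[(b)] a projective plane without a test polygon and with all vertices regular;
\item[(c)] a sphere with a test polygon and with all vertices regular.
\end{enumerate}

Let $Z_0$ be the usual graph of spaces with $\pi_1(Z_0)=A$. It has an Eilenberg--MacLane space for each vertex group, and a cylinder over one for each edge group. Obtain $Z$ by attaching a $2$-cell for each cell, along a path that crosses the cylinders along their base lines. Then $\pi_1(Z)=M$.

Let $\Sigma$ be a disc, an annulus or a projective plane, and let $f:\Sigma\to Z$. We assume that each boundary circle maps into a vertex space, or else that $\Sigma$ is a disc whose boundary spells a test word. In the latter case, cap $\Sigma$ with an extra disc.

By transversality, we may assume that finitely many disjoint discs in $\Sigma$ are mapped onto $2$-cells, and that the rest is mapped into $Z_0$, transversely to the middle sections of the cylinders. The preimage of these sections consists of circles, which we ignore, and arcs joining the discs. Each arc maps to a based loop in a middle section, and so determines a twist.

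The discs (including the cap) and the arcs form an embedded graph $\Gamma$. Each component of $\Gamma$ yields a diagram: cap off the boundary circles of its regular neighborhood, and dualize. The vertices of the diagram correspond to these circles. A vertex is regular whenever its circle bounds a disc in $\Sigma$ disjoint from $\Gamma$, because the vertex groups embed in $A$.

Allow homotopies relative to the boundary and redefinitions of $f$ inside subdiscs, and minimize the number of discs. These moves do not change the elements of $M$ represented by paths in $\Sigma$. All the diagrams are now reduced. Indeed, the two discs of a dipole and a band along their arc form a disc whose boundary is null-homotopic in $Z_0$, and we could redefine $f$ there.

No component of $\Gamma$ without the cap lies in a subdisc of $\Sigma$, since an innermost one would give a diagram of kind (a). We apply this four times.

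If $\Sigma$ is a disc whose boundary maps into a vertex space, then $\Gamma$ is empty. So $K$ and $L$ embed in $M$.

If a test word is trivial in $M$, then $\Gamma$ is connected and gives a diagram of kind (c). This is impossible.

Suppose that $c^{-1}kc=k'$ in $M$, with $k,k'\in K\setminus\{1\}$. Represent this equation by an annulus. Any component of $\Gamma$ is essential, so all but two of its complementary regions are discs, and these contain no other component. It would thus give a diagram of kind (a). Hence $\Gamma$ is empty, and the equation holds in $A$ for some preimage of $c$. As $H$ is malnormal in $L$, the group $K$ is malnormal in $A$. So $c\in K$.

Finally, suppose that $z^2=1$ in $M$, and represent this by a projective plane. All complementary regions of a component of $\Gamma$ are discs, so it would give a diagram of kind (b). Hence $\Gamma$ is empty, and $z$ lifts to an element of $A$ whose square is $1$. As $A$ has no involutions, $z=1$.
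\end{proof}

\section{Amalgams with short relators}\label{amalgams}
An \emph{alternating word} in $y_0,y_1,y_2$ is a product $y_{i_1}^{\varepsilon}y_{i_2}^{-\varepsilon}y_{i_3}^{\varepsilon}\cdots$ in which $\varepsilon=\pm1$ and consecutive indices are distinct.

\begin{lemma}\label{six}
Let $x\in L\setminus H$ and $y_0,y_1,y_2\in K$. Suppose that:
\begin{enumerate}
\item no alternating word of length $1$, $2$, $3$ or $4$ lies in $H$;
\item the family $(y_i^{\pm1})_{i<3}$ is separated over $H$, and no alternating word of length $2$ lies in any $Hy_i^{\pm1}H$.
\end{enumerate}
Then the quotient of $K*_HL$ by the relator $xy_0xy_1xy_2$ is a good amalgam.
\end{lemma}
\begin{proof}
Use the path $K,L$ with one loop $u$ at $K$. There are two triangular cells. The cell $Q$ spells $xu^{-1}$, and has corner labels $1,x,1$. The cell $T$ spells $uy_0uy_1uy_2$.

Give the corners of $Q$ the angles $\frac12,2,\frac12$, those of $T$ the angle $1$, and those of the test polygon the angle $4$. Then $\epsilon=2m+6\le10$. Consider a regular vertex of a reduced diagram.

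At an $L$-vertex no corner label lies in $H$, so there are at least two corners. If there are exactly two and both belong to copies of $Q$, then Observation~\ref{pm} yields a dipole. So the total angle is at least $6$.

At a $K$-vertex, consecutive $T$-corners spell an alternating word, since there are no dipoles. If no $e$-edge meets the vertex, then the number of corners is even, and it is at least $6$ by (1).

Otherwise, the $e$-edges cut the corners into \emph{sectors}. A sector is either a test corner, or it consists of $j$ corners of copies of $T$ between two $Q$-corners. In the latter case its angle is $1+j$, and $j\ge1$ because two copies of $Q$ glued along $u$ form a dipole.

Three sectors, or a test corner and another sector, have total angle at least $6$. The label of a lone sector lies in $H$, so $j\ge5$ by (1). For two sectors with parameters $j\le j'$, the case $(1,2)$ is excluded by (2), and the case $(1,1)$ yields a dipole, again by (2). So $j+j'\ge4$. Now apply Lemma~\ref{criterion}.
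\end{proof}

\begin{lemma}\label{eight}
Let $k\in\{3,6\}$. For each $\iota\in I$, let $x_\iota\in L\setminus H$ and $y_\iota\in K\setminus H$, and let $s_{\iota,0},\dots,s_{\iota,k-1}$ be distinct elements of $H$. Suppose that one of the following holds.
\begin{enumerate}
\item $k=3$ and $|I|=1$. Omitting the index $\iota$, both of the eight-element families
\[(y^{\pm1},\ y^{-1}s_i^{-1}s_jy)_{i\neq j}\quad\text{and}\quad(x^{\pm1},\ xs_is_j^{-1}x^{-1})_{i\ne j}\]
are separated over $H$.
\item $k=6$, and the family $(y_\iota^{\pm1})_{\iota\in I}$ is separated over $H$.
\end{enumerate}
Then the quotient of $K*_HL$ by the relators $\prod_{i<k}(y_\iota x_\iota s_{\iota,i})$, for $\iota\in I$, is a good amalgam.
\end{lemma}
\begin{proof}
Use the path $K,H,L$ with loops $u_\iota$ at $H$. For each $\iota$ there are two cells. The pentagon $Q_\iota$ spells $y_\iota x_\iota u_\iota^{-1}$, and has corner labels $1,y_\iota,1,x_\iota,1$. The $k$-gon $T_\iota$ spells $\prod_{i<k}u_\iota s_{\iota,i}$. We omit $\iota$ when possible.

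The corner of $Q$ between $y$ and $x$ is its \emph{middle} corner. The two sides adjacent to it are \emph{inner}, and the other two $e$-sides are \emph{outer}. Each of the four remaining corners is an end of exactly one outer side.

Fix a reduced diagram. At an $H$-vertex, the $e$-edges cut the corners into sectors of two types. A \emph{short} sector is a middle corner or a test corner. A \emph{long} sector consists of $j$ corners of copies of $T$, lying between the ends of two outer sides.

As there are no dipoles, $j\ge1$, and consecutive $T$-corners carry different $s_i$'s. The exponents of these labels alternate. The two $e$-edges bounding a long sector both lead to $K$, or both lead to $L$, if and only if $j$ is even.

Call an $e$-edge \emph{special} if its $H$-end is a regular vertex that has just one sector, with $j=2$. Both sides of a special edge are outer. Regularity determines its twist. The twist is some $s_i^{-1}s_j$ if the edge leads to $K$, and some $s_is_j^{-1}$ if it leads to $L$, with $i\neq j$. An outer side that does not lie on a special edge is \emph{ordinary}.

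\smallskip\noindent\emph{The angles.} Each $T$-corner gets the angle $1$ if $k=3$, and $2$ if $k=6$. Middle corners, and test corners at $H$, get $3$. The other test corners get $4$, so that $\epsilon=2m+6\le10$. Each outer side gives $1$ to the corner at its $H$-end and $2$ to the corner at its other end, with two exceptions:
\begin{itemize}
\item if $k=3$, a side on a special edge gives $2$ and $1$, respectively;
\item if $k=6$, an ordinary side leading to $L$ gives $0$ and $3$, respectively.
\end{itemize}
Each pentagon has angle sum $9$, and every vertex has positive total angle. It remains to check the regular vertices.

\smallskip\noindent\emph{$H$-vertices.} Every sector has angle at least $3$. For $k=6$ and $j=1$, this uses that one of the two outer sides leads to $K$. So two sectors suffice.

A lone sector is long, with $j$ even. If $j\ge4$, its angle is at least $6$. If $j=2$, its edge is special, and its angle is $2+2+2$ for $k=3$, and $1+4+1$ for $k=6$.

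If there is no sector, then the vertex has an even number of corners, all belonging to copies of $T$. There are at least four, as the $s_i$ are distinct. This suffices for $k=6$. For $k=3$, hypothesis (1) implies that the six elements $s_is_j^{-1}$ are distinct. So there are at least six corners.

\smallskip\noindent\emph{$K$-vertices and $L$-vertices.} Group the corners into \emph{syllables}. Two corners joined by a special edge form one syllable, and every other corner is a syllable by itself. Apart from test corners, the syllables spell $y^{\pm1}$ or $y^{-1}s_i^{-1}s_jy$ at $K$, and $x^{\pm1}$ or $xs_is_j^{-1}x^{-1}$ at $L$.

No syllable lies in $H$, so there are at least two. Each has angle at least $2$. We may therefore assume that there is no test corner.

Let $k=3$, and suppose that there are exactly two syllables. By (1), they are mutually inverse, and both twists between them are trivial. At least one of these two edges is formed by two inner sides, and it is a dipole. So there are at least three syllables.

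Let $k=6$. At $L$, each syllable has angle at least $3$, and we are done. At $K$, each corner has angle $2$, and two corners alone would yield a dipole by (2). Now apply Lemma~\ref{criterion}.
\end{proof}

\section{The set-theoretic ingredients}\label{sets}
We use Hajnal's free set theorem \cite{EHMR84}: if $\mu<\kappa$ are infinite cardinals and $f:\kappa\to[\kappa]^{<\mu}$, then there is $X\in[\kappa]^\kappa$ with $\alpha\notin f(\beta)$ for all distinct $\alpha,\beta\in X$.

A map $e:[\kappa]^2\to\theta$ is \emph{subadditive} if, for all $\alpha<\beta<\gamma$, each of $e(\alpha,\beta)$ and $e(\alpha,\gamma)$ is at most the maximum of the other one and $e(\beta,\gamma)$. The following is contained in \cite[\S4]{PR25}.

\begin{fact}[Po\'or--Rinot]\label{colorings}
Let $\kappa=\lambda^+$, and suppose that $\lambda$ is regular or that $\square(\kappa)$ holds. Then there are an infinite regular $\theta<\kappa$, a subadditive $e:[\kappa]^2\to\theta$, and a map $c:[\kappa]^2\to\kappa$ with the following property. For all $A\in[\kappa]^\kappa$, $\tau<\kappa$ and $i<\theta$, there are $\alpha<\delta$ in $A$ with $c(\alpha,\delta)=\tau$ and $e(\alpha,\delta)>i$.
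\end{fact}

Fix such maps, and write $D^\delta_{\le i}=\{\alpha<\delta\mid e(\alpha,\delta)\le i\}$. Well-order $\delta$ by letting $\alpha<_\delta\beta$ if $(e(\alpha,\delta),\alpha)$ lexicographically precedes $(e(\beta,\delta),\beta)$. Put $F^\delta_\alpha=\{\beta<\delta\mid\beta<_\delta\alpha\}$. Initial segments need not be proper.

\begin{lemma}\label{coherent}
\begin{enumerate}
\item $F^\delta_\alpha\cap\alpha=D^\alpha_{\le e(\alpha,\delta)}$.
\item If $F$ is an initial segment of $<_\delta$ and $\eta\in F$, then $F\cap\eta$ is an initial segment of $<_\eta$.
\item For all $A\in[\kappa]^\kappa$ and $i<\theta$, there is $\beta\in A$ such that $c(\beta,\alpha)=0$ and $e(\beta,\alpha)>i$ for $\kappa$ many $\alpha\in A$.
\end{enumerate}
\end{lemma}
\begin{proof}
By subadditivity, $D^\delta_{\le j}\cap\eta=D^\eta_{\le j}$ whenever $j\ge e(\eta,\delta)$. This gives (1).

For (2), we may assume that $F=F^\delta_\alpha$. Put $i=e(\alpha,\delta)$. If $e(\eta,\delta)=i$, then $\eta<\alpha$ and $F\cap\eta=D^\eta_{\le i}$. If $e(\eta,\delta)<i$, then $F\cap\eta$ is the set of all $\beta<\eta$ for which $(e(\beta,\eta),\beta)$ precedes $(i,\alpha)$.

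If (3) failed, we could recursively thin out $A$ to a set of size $\kappa$ containing no such pair $\beta<\alpha$. This contradicts Fact~\ref{colorings}.
\end{proof}

The next lemma is a version of Todor\v{c}evi\'c's rainbow Ramsey theorem for arbitrary finite sets. The proof uses his method of side conditions.

\begin{lemma}[\pfa]\label{rainbow}
Let $\mathcal E$ be a family of finite subsets of $\omega_1$, each of size at least $2$. Suppose that for every nonempty finite $F\s\omega_1$, only finitely many $y\in\max(F)\setminus F$ satisfy $F\cup\{y\}\in\mathcal E$. Then some uncountable subset of $\omega_1$ includes no member of $\mathcal E$.
\end{lemma}
\begin{proof}
Call a set \emph{free} if it includes no member of $\mathcal E$. A condition is a pair $p=(F_p,\mathcal N_p)$ such that:
\begin{itemize}
\item $F_p$ is a finite free set;
\item $\mathcal N_p$ is a finite $\in$-chain of countable elementary submodels of $H_{\omega_2}$;
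\item for all $\alpha<\beta$ in $F_p$, some $N\in\mathcal N_p$ contains $\alpha$ but not $\beta$.
\end{itemize}
Conditions are ordered by reverse inclusion.

Let $M$ be a countable elementary submodel of a large $H_\chi$, containing $\mathcal E$ and the poset, and let $N=M\cap H_{\omega_2}$. We claim that every $q$ with $N\in\mathcal N_q$ is $M$-generic.

Let $D\in M$ be dense and open. We may assume that $q\in D$. Put $r=(F_q\cap N,\mathcal N_q\cap N)$, a condition in $M$, and list $F_q\setminus N$ as $x_1<\dots<x_k$. Let $S_k$ be the set of increasing tuples $(y_1,\dots,y_k)$ above $F_r$ such that $F_s=F_r\cup\{y_1,\dots,y_k\}$ for some $s\in D$ extending $r$. For $j<k$, let $S_j$ be the set of $j$-tuples with uncountably many extensions in $S_{j+1}$. All these sets belong to $N$.

For each $j<k$, some model in $\mathcal N_q$ includes $N$, contains $x_1,\dots,x_j$, and omits $x_{j+1}$. By downward induction, $(x_1,\dots,x_j)\in S_j$ for all $j$. In particular, $S_0$ is nonempty.

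Now choose $y_1,\dots,y_k\in M$ one at a time, keeping $(y_1,\dots,y_j)$ in $S_j$ and $F_q\cup\{y_1,\dots,y_j\}$ free. At each step, infinitely many candidates in $M$ meet the first demand, and for these $F_r\cup\{y_1,\dots,y_j\}$ is free. So a violation of the second demand involves some $x_i$, which lies above $y_j$. By hypothesis, this excludes only finitely many candidates. A witness $s\in D\cap M$ for $(y_1,\dots,y_k)\in S_k$ is compatible with $q$, proving the claim.

Since $N$ can be added to any condition in $M$, the poset is proper. For $x\in\omega_1\setminus N$, the $M$-generic condition $(\{x\},\{N\})$ forces that the generic free set is not included in $M$, and hence is uncountable. Apply \pfa\ below this condition.
\end{proof}

\section{Three constructions of Shelah groups}\label{constr}
\subsection{Promises}
Let $\kappa=\lambda^+$. Each of our groups $G$ will be generated by elements $t_\alpha$, for $\alpha<\kappa$. Write $G_F=\langle t_\alpha\mid\alpha\in F\rangle$ for $F\s\kappa$. We promise that $G$ has no involutions and that $\langle G_\delta\mid\delta<\kappa\rangle$ is a filtration.

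At \emph{stage} $\delta$, we are given $G_\delta$. We choose a continuous increasing chain $\langle H_j\mid j\le j^*\rangle$ of closed subgroups, running from $\{1\}$ to $G_\delta$. Alongside it we build groups $L_j$:
\begin{itemize}
\item $L_0=\langle t_\delta\rangle$ is infinite cyclic;
\item at \emph{step} $j$, we let $L_{j+1}$ be a good amalgam of $K=H_{j+1}$ and $L=L_j$ over $H=H_j$;
\item at limits we take unions.
\end{itemize}
Finally, $G_{\delta+1}=L_{j^*}$. A step is \emph{free} if $L_{j+1}=K*_HL$. Steps are free unless we specify otherwise.

By induction, $H_j$ is malnormal in $L_j$, and $L_j$ has no involutions. So the promises are kept.

\begin{lemma}\label{persist}
At stage $\delta$, the following hold for all $j\le j^*$.
\begin{enumerate}
\item $L_j\cap G_\delta=H_j$.
\item If $z,z'\in L_j\setminus H_j$ and $kzk'=z'$ with $k,k'\in G_\delta$, then $k,k'\in H_j$.
\item $L_j$ is closed, and $\hgt[L_j]=\hgt[H_j]\cup\{\delta\}$.
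\end{enumerate}
\end{lemma}
\begin{proof}
Clause (1) follows by induction from $L_l\cap H_{l+1}=H_l$.

If (2) fails, then there is $l\ge j$ such that $k$ and $k'$ lie in $H_{l+1}$, but not both in $H_l$. If one of them lies in $H_l$, then the other lies in $L_l\cap H_{l+1}=H_l$. So neither does, and $kzk'(z')^{-1}$ is a test word that is trivial in $L_{l+1}$. This is impossible.

Clause (3) follows from (1), (2) and the closedness of $H_j$.
\end{proof}

In particular, $t_\delta\notin G_\delta$. So $|G|=\kappa$, while $|G_\delta|\le\lambda$ for all $\delta<\kappa$.

Let $W$ be the set of group words in the $t_\alpha$. For each $\delta$, let $\langle w_{\delta,m}\mid m<\lambda\rangle$ list the words in $\{t_\alpha\mid\alpha\le\delta\}$. At stage $\delta$, such a word is \emph{available} at step $j$ if it represents an element of $H_j*\langle t_\delta\rangle$. It then has a value in $L_j$. We identify words with their values.

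\subsection{Products of length eight}
The next theorem includes Theorem~\ref{A}.

\begin{theorem}
If $\lambda$ is regular or $\square(\lambda^+)$ holds, then there is an $8$-Shelah group of size $\lambda^+$.
\end{theorem}
\begin{proof}
Take $e$ and $c$ from Fact~\ref{colorings}, and identify the nonzero colors with the elements of $\lambda\times W\times W$.

\smallskip\noindent\emph{The recursive construction.} At stage $\delta$, use the chain of the groups $G_F$, where $F$ ranges over the initial segments of $<_\delta$.

Each such $G_F$ is closed, and $\hgt[G_F]=F$. Indeed, for $\eta\in F$, Lemma~\ref{coherent}(2) shows that $G_{F\cap(\eta+1)}$ is one of the groups $L_j$ of stage $\eta$, with $H_j=G_{F\cap\eta}$. Apply Lemma~\ref{persist}(3) and induction on $\eta\in F$.

There is thus one step for each $\alpha<\delta$, with $H=G_{F^\delta_\alpha}$ and $K=G_{F^\delta_\alpha\cup\{\alpha\}}$. Suppose that $c(\alpha,\delta)=(m,s_1,s_2)$, and put $s_0=1$, $x=w_{\delta,m}$ and $y=w_{\alpha,m}$. If $x$ is available and all the hypotheses of Lemma~\ref{eight}(1) hold, impose the relation
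\begin{equation}\label{rel8}
yx\,yx\,s_1\,yx\,s_2=1.
\end{equation}

\smallskip\noindent\emph{Verification.} Let $X\in[G]^\kappa$ and $g\in G$, and fix a word for $g$. By the pigeonhole principle, there are $A\in[\kappa]^\kappa$, $m<\lambda$ and $i^*<\theta$ such that, for all $\alpha\in A$:
\begin{itemize}
\item $z_\alpha:=w_{\alpha,m}$ belongs to $X$ and has height $\alpha$;
\item the generators occurring in $w_{\alpha,m}$ have indices in $D^\alpha_{\le i^*}\cup\{\alpha\}$;
\item the generators occurring in the word for $g$ have indices in $D^\alpha_{\le i^*}$.
\end{itemize}
Apply Lemma~\ref{coherent}(3) twice. We get $\beta<\beta'$ in $A$, and a set $A'\s A\setminus(\beta'+1)$ of size $\kappa$, such that for all $\alpha\in A'$,
\[c(\beta,\alpha)=c(\beta',\alpha)=0\quad\text{and}\quad e(\beta,\alpha),\,e(\beta',\alpha)>i^*.\]
Put $s_0=1$, $s_1=z_{\beta'}$ and $s_2=z_\beta g^{-1}$.

\begin{claim}
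Let $\alpha\in A'$ and $z=z_\alpha$. Then both $(z^{\pm1},z^{-1}s_i^{-1}s_jz)_{i\ne j}$ and $(z^{\pm1},zs_is_j^{-1}z^{-1})_{i\neq j}$ are separated over $G_\alpha$.
\end{claim}
\begin{proof}
We treat the first family; the second is handled in the same way, with $z^{-1}$ in place of $z$. The six elements $s_i^{-1}s_j$ are $s_1^{\pm1}$, $s_2^{\pm1}$ and $(s_1^{-1}s_2)^{\pm1}$. They are distinct, since there are no involutions and $s_1^2$ has larger height than $s_2\neq1$.

Consider stage $\alpha$. The steps for $\beta$ and $\beta'$ are free, and $z$ is available at both. By Lemma~\ref{coherent}(1), $s_2$ enters the chain $\langle H_l\rangle$ exactly at the step for $\beta$, and $s_1$ enters exactly at the step for $\beta'$. So each of the six elements enters at one of these two steps.

Let $p$ be one of them, say $p\in H_{l+1}\setminus H_l$. In $L_{l+1}=H_{l+1}*_{H_l}L_l$, the element $z^{-1}pz$ has a normal form of length $3$ that begins and ends in $L_l$. So its $H_{l+1}$-double coset misses $L_l$.

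Suppose that this double coset contains $z^{-1}p'z$, with $p'\in H_{l+1}\setminus H_l$. Comparing normal forms gives $p'=hph'$, where $h,h'\in H_l$ and both $z^{-1}hz$ and $z^{-1}h'z$ lie in $H_l$. By malnormality, $p'=p$.

By Lemma~\ref{persist}, the double cosets just distinguished remain distinct and nontrivial over $G_\alpha$. Observation~\ref{pm} and the malnormality of $G_\alpha$ finish the proof.
\end{proof}

Shrink $A'$ and increase $i^*$ so that $s_1,s_2\in G_{D^\alpha_{\le i^*}}$ for all $\alpha\in A'$. Pick $\alpha<\delta$ in $A'$ with $c(\alpha,\delta)=(m,s_1,s_2)$ and $e(\alpha,\delta)>i^*$. Then $F^\delta_\alpha$ includes both $D^\delta_{\le i^*}$ and $D^\alpha_{\le i^*}$. So at the step for $\alpha$ in stage $\delta$, the word $x=z_\delta$ is available, $y=z_\alpha$ lies in $K$, and $s_1,s_2\in H$.

By the claim, the family of $x$ in Lemma~\ref{eight}(1) is separated over $G_\delta$, and hence over $H$. The family of $y$ is separated over $G_\alpha$, and its members have height $\alpha\notin\hgt[H]$. By Lemma~\ref{closed}, it too is separated over $H$. Therefore \eqref{rel8} was imposed, and
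\[g=z_\alpha z_\delta\, z_\alpha z_\delta\, z_{\beta'}\,z_\alpha z_\delta\, z_\beta\in X^8.\qedhere\]
\end{proof}

\subsection{Products of length six}
\begin{proof}[Proof of Theorem~\ref{C}(1)]
Using $2^\lambda=\lambda^+$, enumerate $[W]^\lambda$ as $\langle B_\xi\mid\xi<\kappa\rangle$.

At each stage we use a chain with $j^*=\lambda$ such that $|\hgt[H_j]|<\lambda$ for all $j<\lambda$. If $\lambda>\omega$, we ensure this by keeping $|H_j|\le|j|+\aleph_0$. If $\lambda=\omega$, we keep $H_j$ finitely generated and with finitely many heights. This is possible because, inductively, every finite subset of $G_\delta$ lies in a closed subgroup of this kind, namely a group $L_j$ from an earlier stage (Lemma~\ref{persist}(3)).

A \emph{task} at stage $\delta$ is a triple $(m,g,\xi)\in\lambda\times G_\delta\times\delta$ such that $B_\xi$ consists of words in $\{t_\alpha\mid\alpha<\delta\}$ whose values have $\lambda$ many heights above $\hgt(g)$. Assign the tasks to the steps so that each occurs cofinally often. We also put generators into the groups $H_{j+1}$, one per step, so that the chain exhausts $G_\delta$.

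Suppose that step $j$ has the task $(m,g,\xi)$, and that $x=w_{\delta,m}$ is available and lies outside $H_j$. Choose $b_0,b_1,b_2\in B_\xi$ with distinct heights that lie above $\hgt(g)$ and outside $\hgt[H_j]$. Put $y_0=b_0$, $y_1=b_1$ and $y_2=b_2g^{-1}$, and include these in $H_{j+1}$. We check the hypotheses of Lemma~\ref{six}.

In an alternating word of length at most $4$, the highest letter occurs once or twice. If it occurs twice with opposite signs, then the product between the two occurrences is nontrivial. By Observation~\ref{pm}, the word has the height of this letter. So it is not in $H_j$.

The family $(y_i^{\pm1})$ is separated by Lemma~\ref{closed} and Observation~\ref{pm}. Suppose that an alternating word of length $2$ equals $hy_i^{\pm1}h'$, with $h,h'\in H_j$. By Lemma~\ref{closed}, $y_i$ is its higher letter, and $h,h'$ are lower than $y_i$. By Observation~\ref{pm}, the other factor of the word equals $h$ or $h'$. This is impossible, as that factor is not in $H_j$.

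So we may, and do, impose the relation $xb_0xb_1xb_2=g$.

Now let $X\in[G]^\kappa$ and $g\in G$. Some $B_\xi$ represents $\lambda$ many elements of $X$, with distinct heights above $\hgt(g)$. Take $x=w_{\delta,m}\in X$ of height $\delta$, so large that $(m,g,\xi)$ is a task at stage $\delta$. This task recurs after $x$ has become available. So $g\in X^6$.
\end{proof}

\subsection{Successors of singular cardinals}
\begin{proof}[Proof of Theorem~\ref{D}]
By Theorem~\ref{A}, we may assume that $\lambda>\omega$. Fix $c:[\kappa]^2\to\lambda\times W^5$ taking all of its values on the pairs of each set of size $\kappa$.

At stage $\delta$, for $\alpha<\delta$ with $c(\alpha,\delta)=(m,s_1,\dots,s_5)$, put $x_\alpha=w_{\delta,m}$, $y_\alpha=w_{\alpha,m}$, $s_{\alpha,0}=1$ and $s_{\alpha,i}=s_i$. Choose the chain with $j^*=\lambda$ and $|H_j|\le|j|+\aleph_0$, and such that $y_\alpha\in H_j$ whenever $\alpha\in\hgt[H_j]$.

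At step $j$, let $I$ be the set of all $\alpha\in\hgt[H_{j+1}]\setminus\hgt[H_j]$ such that:
\begin{itemize}
\item $y_\alpha$ has height $\alpha$;
\item $x_\alpha$ is available and lies outside $H_j$;
\item the $s_{\alpha,i}$ are distinct elements of $H_j$.
\end{itemize}
By Lemma~\ref{closed} and Observation~\ref{pm}, $(y_\alpha^{\pm1})_{\alpha\in I}$ is separated over $H_j$. Impose the relators of Lemma~\ref{eight}(2).

Let $X\in[G]^\kappa$ and $g\in G$. Choose $A\in[\kappa]^\kappa$ and $m<\lambda$ such that, for all $\alpha\in A$, the element $w_{\alpha,m}$ belongs to $X$ and has height $\alpha$. Choose $s_1,\dots,s_4,b\in X$ such that, with $s_5=bg^{-1}$, the elements $1,s_1,\dots,s_5$ are distinct. We may assume that the words $s_i$ only involve generators below $\min(A)$. Put $\tau=(m,s_1,\dots,s_5)$.

For some $\delta\in A$, there are $\lambda$ many $\alpha\in A\cap\delta$ with $c(\alpha,\delta)=\tau$. Otherwise, the number of such $\alpha$ would be a fixed cardinal below $\lambda$ for $\kappa$ many $\delta$. The free set theorem would then give a set of size $\kappa$ omitting $\tau$.

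At this stage $\delta$, take $j_0<\lambda$ such that $x=w_{\delta,m}$ is available at step $j_0$ and all the $s_i$ lie in $H_{j_0}$. One of these $\lambda$ many ordinals $\alpha$ is outside $\hgt[H_{j_0}]$. It therefore belongs to $I$ at some step $j\ge j_0$. With $y=w_{\alpha,m}$, we get
\[g=yx\,(yxs_1)(yxs_2)(yxs_3)(yxs_4)\,yxb\in X^{17}.\qedhere\]
\end{proof}

\section{Lower bounds}\label{lower}
\begin{lemma}\label{center}
Let $G$ be an $n$-Shelah group of regular uncountable size $\kappa$. Then $|Z(G)|<\kappa$, and $G/Z(G)$ is $n$-Shelah. The quotient has a filtration of length $\kappa$ by subgroups of size less than $\kappa$, and its nontrivial conjugacy classes have size $\kappa$.
\end{lemma}
\begin{proof}
Proper subgroups of $G$ have size less than $\kappa$. An uncountable abelian group has a proper subgroup of full size, so $Z(G)\ne G$. Hence $|Z(G)|<\kappa$, and the quotient is $n$-Shelah.

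For $z\notin Z(G)$, the map $g\mapsto[g,z]$ is a homomorphism from $\{g\mid[g,z]\in Z(G)\}$ to $Z(G)$. Its kernel is the centralizer of $z$, a proper subgroup. So in the quotient, centralizers of nontrivial elements have size less than $\kappa$.

This gives the assertion on conjugacy classes. It also shows that an equation $x^{-1}hx=h'$ with $h\ne1$ has fewer than $\kappa$ solutions. Closing under such solutions, we embed any subgroup of size less than $\kappa$ in a malnormal one of size less than $\kappa$.
\end{proof}

Until further notice, replace $G$ by $G/Z(G)$ and fix such a filtration. Let $Y$ be a set of $\kappa$ nontrivial elements, with distinct heights and a common order $d\le\infty$. If $G$ has an involution, we require that $d=2$. For $x\in Y$ of height $\eta$ and $c\in G_\eta$,
\begin{equation}\label{twice}
xcx\in G_\eta\implies d=2\text{ and }c=1.
\end{equation}
Indeed, $(xc)^2\in G_\eta$, so $xc$ is an involution. Then $d=2$, and $x^{-1}cx\in G_\eta$ forces $c=1$.

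From now on, words are positive cyclic words over $Y$. A nonempty word is \emph{irreducible} if its value is $1$, but no proper nonempty subword has value $1$. The length of any word of value $1$ is a sum of lengths of irreducible words over the same letters. The irreducible words in one letter are the words $x^d$, for finite $d$.

\begin{lemma}\label{shape}
Let $w$ be an irreducible word involving at least two letters. Let $x$ be its highest letter, of height $\eta$, and write $w=xc_1\cdots xc_k$, where the $c_i$ do not contain $x$.
\begin{enumerate}
\item No subword of the form $x$ or $xc_ix$ has its value in $G_\eta$. In particular, $k\ge3$.
\item At least two of the $c_i$ are nonempty.
\end{enumerate}
\end{lemma}
\begin{proof}
If $xc_ix\in G_\eta$, then by \eqref{twice} either $c_i$ or $xx$ is a proper nonempty subword of value $1$. If only one $c_i$ is nonempty, then $x^k\in G_\eta$, so the proper subword $x^k$ has value $1$.
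\end{proof}

\subsection{Products of length five}
\begin{proof}[Proof of Theorem~\ref{C}(2)]
The countable case is Protasov's theorem. So suppose that $G$ is $5$-Shelah, and that $Y$ is as above.

Assume first that $d=2$. By Lemma~\ref{shape}, an irreducible word of length at most $5$ involving two or more letters would contain $xx$ as a proper subword. So the only irreducible words of length at most $5$ are the words $xx$. Hence $1\notin Y^5$, a contradiction.

Assume now that $G$ has no involutions. Fix $g\ne1$, and discard the elements of $Y$ of height at most $\hgt(g)$. Let $x\in Y$. We show that only finitely many $5$-tuples from $Y$ have product $g$ and highest entry $x$.

Such a tuple gives an equation $xc_1\cdots xc_k=1$. Here the $c_i$ are made up of the other entries and one factor $g^{-1}$. By \eqref{twice}, $k\ge3$. Also $k\neq5$, since $x^5$ is trivial or has the height of $x$. So there are one or two other entries. Fix their positions.

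If they lie in a single $c_i$, then its value is determined by the equation. Otherwise $k=3$, and they lie in cyclically consecutive factors $c_i,c_j$. Then the value of $c_ixc_j$ is determined, and so are the values of $c_i$ and $c_j$, by malnormality.

Finally, the value of $c_i$ leaves finitely many possibilities for the entries in it. This is clear for one entry. For two, the height of $c_i$ is that of the higher entry (by \eqref{twice}, if the two coincide). This identifies the higher entry, and then the other.

The free set theorem now gives $X\in[Y]^\kappa$ that contains none of these tuples. So $g\notin X^5$, a contradiction.
\end{proof}

\begin{corollary}
Under \gch, an infinite $n$-Shelah group exists if and only if $n\ge6$.
\end{corollary}
\begin{proof}
It remains to exclude a $5$-Shelah group $G$ of singular strong limit size $\kappa$. We use a consequence of the canonization lemma \cite[\S28]{EHMR84}: every coloring of $[\kappa]^5$ with fewer than $\kappa$ colors takes at most $\cf(\kappa)$ values on some set of size $\kappa$.

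Fix $S\s G$ of size $\cf(\kappa)^+$. Color $u\in[G]^5$ by the finite set $u^5\cap S$. We get $X\in[G]^\kappa$ with $|X^5\cap S|\le\cf(\kappa)$, so $X^5\ne G$.
\end{proof}

\subsection{Products of length seven}
We return to the setting of Lemma~\ref{shape}. The key point is that a short irreducible word determines each of its lower letters.

\begin{lemma}\label{rigid}
Let $w$ be as in Lemma~\ref{shape}, of length at most $7$, and not of the form $(xy)^3$. Let $y\ne x$ be a letter of $w$, and let $y'\in Y$ be lower than $x$ and absent from $w$. Then replacing $y$ by $y'$ throughout $w$ gives a word whose value is not $1$.
\end{lemma}
\begin{proof}
Suppose otherwise, and let $c_i'$ be the result of the replacement in $c_i$. By Lemma~\ref{shape}, $3\le k\le5$, and each $c_i$ has length at most $3$.

We first show that $c_i\ne c_i'$ in $G$ whenever $c_i$ contains $y$. After deleting the other letters from its ends, $c_i$ becomes $y$, $y^2$, $y^3$ or $yzy$, with $z\ne y$. The power of $y$ is nontrivial by irreducibility. So it has height $\hgt(y)$, and differs from the corresponding power of $y'$.

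Suppose that $yzy=y'zy'$, and put $s=(yz)^2=(y'z)^2$. If $s=1$, then $d=2$, and the involutions $y$ and $z$ commute. This is impossible, as their heights differ. So $s\ne1$. The elements $yz$, $y'z$ and $y'y^{-1}$ commute with $s$, so they have equal heights. But the highest of $y,y',z$ occurs in exactly two of these three products, a contradiction.

Let $t$ be the number of indices $i$ such that $c_i$ contains $y$.

If $t=1$, comparing the two equations gives $c_i=c_i'$, which we have excluded.

If $t=2$, write $w=pc_iqc_j$, where $p$ and $q$ begin and end with $x$ and do not contain $y$. One of them, say $q$, contains $x$ at most twice. So $q\notin G_\eta$ by Lemma~\ref{shape}(1). But $c_iqc_j=c_i'qc_j'$, so $c_i=c_i'$ by malnormality, which is again excluded.

If $t\ge3$, then $w$ is obtained from $(xy)^3$ by inserting one letter $z$. So $w$ is $(xy)^3z$ or $(yx)^3z$. Then $z$ commutes with $xy$ or with $yx$, so $z$ has height $\eta$ and $z=x$. It follows that $x$ commutes with $y$, a final contradiction.
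\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $\widetilde G$ be a $7$-Shelah group of size $\aleph_1$, let $G=\widetilde G/Z(\widetilde G)$, and take $Y$ as above. Identify $Y$ with $\omega_1$, ordering it by height. Let $\mathcal E$ consist of the sets of letters of the words $w$ considered in Lemma~\ref{rigid}.

There are only finitely many words of length at most $7$ over a given finite alphabet. So Lemma~\ref{rigid} verifies the hypothesis of Lemma~\ref{rainbow}. We obtain an uncountable $X\s Y$ over which every irreducible word of length at most $7$ has the form $x^d$ or $(xy)^3$.

Some word of length $7$ over $X$ has value $1$, and no irreducible word has length $1$. It follows that $d=7$, and that every such word has the form $x^7$. In particular, $G$ has no involutions. So $Y$ could have been chosen inside any nontrivial conjugacy class, and $G$ has exponent $7$.

As $G$ has no elements of order $3$, no word $(xy)^3$ is irreducible. Hence $1\notin X^6$. So neither $G$ nor $\widetilde G$ is $6$-Shelah. Since $6$-Shelah groups are $7$-Shelah, this proves the first assertion.

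Next, lift $X$ injectively to $\widetilde G$. As $Z(\widetilde G)$ is countable, an uncountable set $\widetilde X$ of the lifts has a common seventh power $z$. Then
\[Z(\widetilde G)=\widetilde X^7\cap Z(\widetilde G)=\{z\}.\]
So $\widetilde G=G$ has exponent $7$.

Finally, take nontrivial $x,y\in G$ of different heights. If $\langle x,y\rangle$ were finite, it would be a $7$-group, and so would have a nontrivial central element. That element would have both heights. Hence $\langle x,y\rangle$ is infinite.
\end{proof}

\end{document}
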